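\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
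\newcommand{\Aff}{\mathbb{A}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\hp}{\mathsf{p}}
\newcommand{\hq}{\mathsf{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hilbtree}{\mathscr{H}}

\begin{document}

\begin{abstract}
  We determine which Hilbert schemes of projective space are normal
  and which are Cohen--Macaulay, outside an explicit family of density
  zero.  The two properties coincide there and can be read off from
  the Gotzmann expression of the Hilbert polynomial.  In
  characteristic $0$ they are also equivalent to having rational
  singularities.  It follows that the proportion of normal,
  Cohen--Macaulay Hilbert schemes in Staal's binary trees tends to
  exactly $93/128$.  We also show, in characteristic $0$ and with no
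  exceptions, that a Hilbert scheme of projective space is a local
  complete intersection only if it is smooth.
\end{abstract}

\title{The Ubiquity of Cohen--Macaulay Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hilbert schemes of projective space are connected \cite{Har66}, but
they can be generically nonreduced \cite{Mum62} and they exhibit every
singularity type \cite{Vak06}.  Staal \cite{Sta20} classified those
with a single Borel-fixed point and deduced that, in a natural sense,
at least half of all Hilbert schemes are smooth.  The classification
of smooth Hilbert schemes by Skjelnes--Smith \cite{SS23} shows that
one half is asymptotically correct.  How singular is the other half?
We show that a definite part of it is only mildly singular, and that
almost all of the rest fails even Serre's condition $S_2$.

Let $\hilb^{\hp}(\PP^n)$ be a nonempty Hilbert scheme of proper
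subschemes of $\PP^n$, over an algebraically closed field $\kk$.
Write
\[
\hp(t) = \sum_{j=1}^r \binom{t+b_j-j+1}{b_j}, \qquad
b_1 \ge b_2 \ge \dotsb \ge b_r \ge 0,
\]
and let $a_i$ be the number of parts $b_j$ equal to $i$.  By Fogarty
\cite{Fog68}, the Hilbert scheme is smooth when $n \le 2$, and
deleting the parts equal to $n-1$ only removes a factor that is a
projective space; see also \cite[Lemma~2.1]{Ram23}.  We may therefore
assume that $n \ge 3$ and $\deg \hp \le n-2$.

Let $\hq = \hp - a_0$ be the polynomial given by the positive parts.
The \emph{\bfseries width} $w$ is the difference between the largest
and smallest positive parts, with $w = 0$ if $\hq = 0$.  The
\emph{\bfseries gap} is
\[
\gamma =
\begin{cases}
  \infty & \text{if $a_1 = 0$ or $\hq = t+1$,} \\
  \max\{1, a_1 - 2\} & \text{if $a_1 \ge 2$,} \\
  \max\{1, a_i - 1\} & \text{if $a_1 = 1$ and $i$ is the smallest part
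    greater than $1$.}
\end{cases}
\]
We call $(\hp, n)$ \emph{\bfseries exceptional} if $3 = a_0 < \gamma$
and $w \le 1$, or if $4 \le a_0 < \gamma$ and either $n = 3$ or $\hq
\in \{0, t+1\}$.  We prove the following classification.

\begin{theorem}
  \label{thm:main}
  Let $n \ge 3$ and $\deg \hp \le n-2$, and suppose that $(\hp, n)$ is
  not exceptional.  The following are equivalent:
  \begin{enumerate}
  \item $a_0 < \min\{3, \gamma\}$,
  \item $\hilb^{\hp}(\PP^n)$ is normal,
  \item $\hilb^{\hp}(\PP^n)$ is Cohen--Macaulay,
  \item $\hilb^{\hp}(\PP^n)$ satisfies $S_2$.
  \end{enumerate}
  If $\kk$ has characteristic $0$, then they hold if and only if
  $\hilb^{\hp}(\PP^n)$ has rational singularities.
\end{theorem}

The theorem thus covers every $\hp$ with $a_0 \le 2$, every $\hp$ of
width at least $2$, and every $\hp$ of degree at least $2$ with $a_0
\ne 3$.  We do not settle the exceptional pairs, which include the
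Hilbert schemes of points in $\PP^3$.  No exceptions are needed for
local complete intersections, or for the Gorenstein property in degree
at least $2$; see Corollary~\ref{cor:lci}.

The case $a_0 = 0$ consists of Staal's main family of smooth Hilbert
schemes, whose irreducibility goes back to Gotzmann \cite{Got89}.  The
closest earlier work on singular Hilbert schemes is that of Ramkumar
\cite{Ram23}.  He described the singularities of those with two
Borel-fixed points, whose classification was extended to all
characteristics in \cite{Sta21}, and he proposed classifying mildly
singular Hilbert schemes.  Condition (i) allows arbitrarily many
Borel-fixed points.  Chen--Nollet \cite{CN12} proved irreducibility
for plane curves of large degree in $\PP^3$ with at most three added
points, and smoothness of the corresponding component for one added
point.  In another direction, smooth Quot schemes were recently
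classified in \cite{SSS26, Ram26}.

To measure how common condition (i) is, we use the trees of
\cite{Sta20}.  Let $\Phi$ add $1$ to every part of $(b_1, \dotsc,
b_r)$ and let $A$ append a zero.  Each nonzero Hilbert polynomial is
obtained from $1$ by a unique word in $\Phi$ and $A$.  The Hilbert
schemes of codimension $c = n - \deg \hp$ are thereby the vertices of
a binary tree $\hilbtree_c$, with $2^h$ vertices at height $h$.

\begin{theorem}
  \label{thm:prob}
  Fix $c \ge 1$ and choose a vertex of $\hilbtree_c$ at height $h \ge
  8$ uniformly at random.  With probability at least $93/128$ it is
  normal and Cohen--Macaulay, with rational singularities if $\kk$ has
  characteristic $0$.  This constant is optimal: the probability that
  it satisfies $S_2$ tends to $93/128$ as $h \to \infty$.
\end{theorem}

By comparison, the Hilbert schemes that are smooth or have two
Borel-fixed points have limiting proportion $1/2$.  Both theorems rest
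on a description of the scheme structure.  Let $Q_k$ be the relative
Quot scheme parametrizing a subscheme $Y \in \hilb^{\hq}(\PP^n)$
together with a length $k$ quotient of its ideal sheaf.  This is
Ramkumar's residual Quot scheme, which embeds in
$\hilb^{\hq+k}(\PP^n)$ as a closed subscheme
\cite[Theorem~D]{Ram26}.  Our main technical result says exactly when
the two agree.

\begin{theorem}
  \label{thm:gap}
  Let $n \ge 3$ and $\deg \hq \le n-2$.  The closed immersion $Q_k \to
  \hilb^{\hq+k}(\PP^n)$ is an isomorphism of schemes if and only if $k
  < \gamma$.
\end{theorem}

Section~\ref{sec:flags} recalls residual flags and sets up the schemes
$Q_k$.  Section~\ref{sec:gap} proves Theorem~\ref{thm:gap} by bounding
the poles of infinitesimal deformations.  In
Section~\ref{sec:matrices} we study $Q_2$ through a squarefree
Gr\"obner degeneration.  Section~\ref{sec:main} treats $Q_3$ and $Q_4$
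and proves Theorems~\ref{thm:main} and~\ref{thm:prob}.

\subsection*{Conventions.}

The field $\kk$ is algebraically closed, of any characteristic unless
one is specified, and $S = \kk[x_0, \dotsc, x_n]$.  Two points have
the \emph{\bfseries same singularity} if their completed local rings
become isomorphic after adjoining power series variables.  All the
local properties we consider depend only on the singularity.  We often
use Hartshorne's theorem \cite[\S 2]{Har62}: if a connected scheme of
finite type over $\kk$, or the spectrum of one of its local rings,
satisfies $S_2$, then it is equidimensional and stays connected when a
closed subset of codimension at least $2$ is removed.

\section{Residual Flags and Quot Schemes}
\label{sec:flags}

If $\hq = 0$, then $Q_k = \hilb^k(\PP^n)$ by definition, and this
scheme is smooth for $k \le 3$ \cite{Fog68, SS23}.  So
Theorems~\ref{thm:main} and~\ref{thm:gap} hold in that case.  Unless
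stated otherwise, we now fix $n \ge 3$ and $\hq \ne 0$, with largest
part $d \le n-2$ and smallest part $\ell \ge 1$.  We write $H_k =
\hilb^{\hq+k}(\PP^n)$.

\subsection{Residual Flags}

Put $e = n-1-d$ and $m = n-1-\ell$, so that $1 \le e \le m \le n-2$
and $w = m - e$.  For $1 \le j \le m$, put $\delta_j = a_{n-1-j}$.
Let $P$ be the affine space of tuples $f = (f_1, \dotsc, f_m)$, where
$f_j \in \kk[x_j, \dotsc, x_n]$ is a form of degree $\delta_j$.  Let
$P^\circ \subset P$ be the open set where no $f_j$ is zero.  Set
\[
\varphi_j = f_1 f_2 \dotsm f_j, \qquad
y_j = \begin{cases} x_j & \text{if } j < m, \\ 1 & \text{if } j = m,
\end{cases}
\qquad g_j = \varphi_j y_j \qquad (0 \le j \le m),
\]
and let $Y(f) \subset \PP^n$ be defined by $\langle g_0, \dotsc, g_m
\rangle$.  Let $\Lambda_j = V(x_0, \dotsc, x_{j-1})$, and let $D_j$ be
the possibly empty hypersurface $V(f_j) \subset \Lambda_j$.  These
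ideals appear in \cite{Got89, RS97}, and the schemes $Y(f)$ underlie
the \emph{\bfseries residual flags} of \cite{SS23}.

\begin{proposition}
  \label{prop:atlas}
  The scheme $H_0$ is smooth and irreducible.  The schemes $Y(f)$ form
  a flat family over $P^\circ$, and the induced morphism $\GL_{n+1}
  \times P^\circ \to H_0$ is smooth and surjective.
\end{proposition}

\begin{proof}
  By \cite[\S 1 and Theorem~3.2]{SS23}, $H_0$ is the space of residual
  flags.  This space is the fibre product, over a partial flag
  variety, of the projective bundles parametrizing the $D_j$.  Our
  morphism forgets the coordinates, the scaling of each $f_j$, and
  those $\Lambda_j$ that $Y(f)$ does not determine.  Each of these
  steps is smooth and surjective.
\end{proof}

Let $I_j = \langle g_0, \dotsc, g_{j-1}, \varphi_j \rangle$, so that
$I_0 = S$ and $I_m$ defines $Y = Y(f)$.  For $1 \le j \le m$ and a
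closed subscheme $W \subset \Lambda_{j-1}$ with saturated ideal $I_W
\subseteq S$, put
\[
I_j(W) = \langle g_0, \dotsc, g_{j-2} \rangle + \varphi_{j-1} I_W .
\]
In particular, $I_j(D_j) = I_j$.

\begin{lemma}
  \label{lem:flag}
  Let $f \in P^\circ$.
  \begin{enumerate}
  \item The relations $x_i g_j = f_{i+1} \dotsm f_j \, y_j \, g_i$,
    for $0 \le i < j \le m$, generate the syzygies of $g_0, \dotsc,
    g_m$.
  \item We have $I_{j-1} / I_j(W) \cong (S/I_W)(-\deg \varphi_{j-1})$.
  \item The module $S/I_j$ is zero or has depth at least $n-j$.  The
    scheme defined by $I_j$ has depth at least $n-j-1$ at its closed
    points, and its associated points have dimension at least $n-j-1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For nonzero $h \in \kk[x_j, \dotsc, x_n]$ we have $\langle g_0,
  \dotsc, g_{j-1} \rangle : \varphi_j h = \langle x_0, \dotsc, x_{j-1}
  \rangle$.  Indeed, reduce modulo $x_0$, cancel $f_1$, and use
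  induction on $j$.  This gives (i) and (ii).  By (ii), $S/I_j$ is
  filtered by twists of the coordinate rings of $D_1, \dotsc, D_j$.
  These are zero or Cohen--Macaulay of dimension at least $n-j$, which
  gives (iii).
\end{proof}

When $\ell = 1$ we have $m = n-2$, and we use the following notation.
Let $C = D_m$, a plane curve of degree $a_1$, let $Z = V(I_{m-1})$,
and let $s = \deg \varphi_{m-1}$.  There is an exact sequence
\begin{equation}
  \label{eq:CZ}
  0 \longrightarrow \cO_C(-s) \longrightarrow \cO_Y \longrightarrow
  \cO_Z \longrightarrow 0.
\end{equation}
Here $\cO_C(-s)$ is the largest subsheaf of $\cO_Y$ of dimension at
most $1$, so $Y$ determines $C$ and $Z$.  The scheme $Z$ is empty or
is a residual flag for the parts of $\hq$ greater than $1$.  Its
deformations in $\PP^n$ are therefore unobstructed.

\subsection{Residual Quot Schemes}

A point of $Q_k$ is a pair $(Y, F)$, where $Y \in H_0$ and $F =
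\cI_Y/\cI_X$ has length $k$.  Equivalently, $Q_k$ is the nested
Hilbert scheme of pairs $Y \subseteq X$ in $H_0 \times H_k$.  Let
$\iota \colon Q_k \to H_k$ be the projection.  Part (i) below is
contained in \cite[Theorem~D]{Ram26}.

\begin{lemma}
  \label{lem:Q}
  Let $k \ge 0$.
  \begin{enumerate}
  \item The morphism $\iota$ is a closed immersion.
  \item Every singularity of $H_k$ occurs on $H_{k+1}$, and every
    singularity of $Q_k$ occurs on $Q_{k+1}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As $\cO_Y$ has no nonzero subsheaf of finite length, $F$ is the
  largest such subsheaf of $\cO_X$.  So $\iota$ is injective.  It is
  proper, and the kernel of its differential is $\Hom(F, \cO_Y) = 0$.
  This proves (i).  For (ii), add to $X$ a disjoint reduced point.
\end{proof}

\begin{proposition}
  \label{prop:notonto}
  If $k \ge \gamma$, then $\iota$ is not surjective.
\end{proposition}

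\begin{proof}
  We construct $X \in H_\gamma$ with no zero-dimensional associated
  points.  Its union with $k - \gamma$ further points is then not in
  the image of $\iota$.  Since $\gamma$ is finite, we have $\ell = 1$.

  Suppose that $a_1 \ge 2$.  We choose a curve $W$ in $\Lambda_{m-1}
  \cong \PP^3$.  If $a_1 = 2$, let $W$ be two skew lines.  If $a_1 \ge
  3$, let $W$ be the union of a smooth plane curve of degree $a_1 - 1$
  and a line that meets it and does not lie in its plane.  In both
  cases the Hilbert polynomial of $W$ exceeds that of $C$ by $\gamma$.
  By Lemma~\ref{lem:flag}, we may take $X = V(I_m(W))$.

  Suppose that $a_1 = 1$, and let $j < m$ be the largest index with
  $\delta_j > 0$, so that $\gamma = \max\{1, \delta_j - 1\}$.  Choose
  a line $L \subset \Lambda_{j-1}$ not contained in $\Lambda_j$, which
  meets $D_j$ if $\delta_j \ge 2$ and misses $D_j$ if $\delta_j = 1$.
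  Then $\cI_{D_j} / \cI_{D_j \cup L}$ is $\cO_L(-1)$ or $\cO_L$,
  respectively.  For $X = V(I_j(D_j \cup L))$, Lemma~\ref{lem:flag}
  gives $\cI_Z/\cI_X \cong \cO_L(\gamma - s)$.  Comparing with
  \eqref{eq:CZ} shows that $X \in H_\gamma$.
\end{proof}

\begin{example}
  For plane curves of degree $2$, $3$, and $4$, the gaps are $1$, $1$,
  and $2$.  The schemes $H_\gamma$ contain the pairs of skew lines,
  the twisted cubics, and the elliptic quartics, respectively.  For
  curves of any degree, $\gamma$ is the classical gap between the
  genus of a plane curve and the largest genus of a nonplanar curve
  without embedded or isolated points; see \cite{CN12}.
\end{example}

\section{Deformations and the Gap}
\label{sec:gap}

In this section we show that $Y$ follows every infinitesimal
deformation of $X$ when $k < \gamma$.  The failure to do so is
measured by the poles of a normal vector field.  A local argument
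excludes poles on the generators of highest degree, and Serre duality
excludes small poles on the others.

We begin with the divisor attached to a torsion module.  A bar denotes
reduction modulo the maximal ideal of the base.

\begin{lemma}
  \label{lem:div}
  Let $B$ be an Artinian local $\kk$-algebra with residue field $\kk$,
  and let $R$ be a flat Noetherian local $B$-algebra such that $\bar
  R$ is regular.
  \begin{enumerate}
  \item Let $G$ be a finitely generated $R$-module, flat over $B$,
    with $\bar G$ torsion.  There is an element $\Delta \in R$ that
    generates the zeroth Fitting ideal of $G$ at every prime of height
    one.
  \item Let $R/I$ be flat over $B$ with $\bar I = \bar f \bar J$,
    where $\bar f \ne 0$ and $\bar J$ is the unit ideal or has height
    at least $2$.  Then $I = fJ$ for some lifts $f$ of $\bar f$ and
    $J$ of $\bar J$, with $R/J$ flat over $B$.
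  \end{enumerate}
\end{lemma}

\begin{proof}
  In (i), $G$ has a finite free resolution and $\Delta$ is an equation
  of the effective Cartier divisor $\operatorname{Div}(G)$; see
  \cite[Chapter~5, \S 3]{MFK94}.  Part (ii) is the local form of
  Fogarty's argument \cite[\S 1]{Fog68}.  Apply (i) to $R/I$.  Then
  $\bar \Delta$ equals $\bar f$ up to a unit.  As $R$ is
  Cohen--Macaulay, $\langle \Delta \rangle$ has no embedded primes, so
  $I = \Delta J$ for some $J$.  Finally, $R/J$ is the kernel of the
  surjection of flat modules $R/I \to R/\langle \Delta \rangle$, so it
  is flat and reduces to $\bar R/\bar J$.
\end{proof}

\begin{lemma}
  \label{lem:Z}
  Let $\ell = 1$, let $U \subseteq \PP^n$ be the complement of a
  finite set, and let $B$ be as in Lemma~\ref{lem:div}.  Every flat
  deformation of $Y \cap U$ in $U_B$ contains the restriction to $U_B$
  of a flat deformation of $Z$ in $\PP^n_B$.
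\end{lemma}

\begin{proof}
  We first find a deformation of $Z$ inside the given one near each
  closed point $p \in U$.  If $p \notin \Lambda_m$, then $Z = Y$ near
  $p$.  Otherwise, consider the ideals
  \[
  J_j = \langle y_j, f_{j+1} y_{j+1}, \dotsc, f_{j+1} \dotsm f_m y_m
  \rangle \subseteq \cO_{\Lambda_j, p} \qquad (0 \le j \le m).
  \]
  Each is the unit ideal or has height at least $2$.  The ideal $J_0$
  defines $Y$, and for $j < m$ we have $x_j \in J_j$ and $J_j/\langle
  x_j \rangle = f_{j+1} J_{j+1}$.  Given a flat deformation of $J_j$,
  choose a lift of $x_j$ in it, pass to the quotient by that lift, and
  apply Lemma~\ref{lem:div}(ii).  We obtain a lift of $f_{j+1}$ and a
  flat deformation of $J_{j+1}$.  On reaching $J_{m-1}$, replace its
  deformation by the unit ideal and reverse the steps.  Each step
  preserves flatness, and the result is the required local deformation
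  of $Z$.

  These local deformations are unique.  Two that agree modulo a socle
  element of $B$ differ by a homomorphism $\cI_Z/\cI_Y \to \cO_Z$, and
  this vanishes by Lemma~\ref{lem:flag}(iii).  So they glue to a flat
  deformation of $Z \cap U$.

  We extend it to $\PP^n$ by induction on the length of $B$.  An
  extension modulo a socle element lifts to $B$, as $Z$ is
  unobstructed.  On $U$, the lift differs from our deformation by a
  section of $\mathcal{H}om(\cI_Z, \cO_Z)$.  This section extends to
  $\PP^n$, because $\cO_Z$ has depth at least $2$ at closed points,
  and we use it to correct the lift.
\end{proof}

\begin{proposition}
  \label{prop:poles}
  Suppose that $\iota$ is not an open immersion near $(Y, F) \in Q_k$.
  Then $\ell = 1$ and the following hold:
  \begin{enumerate}
  \item $F$ has a subquotient isomorphic to $\cO_D$, for a finite
    subscheme $D \subset C$ of length at least $\gamma$;
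  \item the support of $F$ contains a singular point of $C$ or a point
    of $C \cap Z$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $X = \iota(Y, F)$, let $T$ be the support of $F$, and let $U =
  \PP^n \setminus T$.

  \emph{Step 1: the polar part.}  The kernel $\fn$ of $\cO_{H_k, X}
  \to \cO_{Q_k, (Y,F)}$ is nonzero.  So $\cO_{H_k, X}$ has an Artinian
  quotient $B'$ in which $\fn B' = \langle \varepsilon \rangle$ has
  length one.  Put $B = B'/\langle \varepsilon \rangle$, and let $X'$
  be the corresponding deformation of $X$ over $B'$.  The reduction of
  $X'$ to $B$ contains a flat deformation $Y_B$ of $Y$, but $X'$
  contains no flat deformation of $Y$ over $B'$.

  Since $H_0$ is smooth, $Y_B$ lifts to some $Y'$ over $B'$.  The map
  $\cI_{X'} \to \cO_{Y'}$ lands in $\varepsilon \cO_{Y'} \cong \cO_Y$
  and induces $\theta \colon \cI_X \to \cO_Y$.  On $U$ we have $\cI_X
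  = \cI_Y$, so taking polar parts of $\theta$ along $T$ gives a
  homomorphism
  \[
  \xi \colon \cI_Y \longrightarrow \mathcal{H}^1_T(\cO_Y)
  \]
  that factors through $F$.  If $\xi = 0$, then $\theta$ extends to a
  map $\cI_Y \to \cO_Y$, and changing $Y'$ by this map gives a lift of
  $Y_B$ inside $X'$.  Hence $\xi \ne 0$.  Lemma~\ref{lem:flag}(iii)
  now forces $\ell = 1$, and together with \eqref{eq:CZ} it gives
  $\mathcal{H}^1_T(\cO_Y) = \mathcal{H}^1_T(\cO_C(-s))$.

  \emph{Step 2: a local constraint.}  Let $p \in T \cap C$ and work in
  the completion $\widehat\cO$ of $\cO_{\PP^n, p}$, with maximal ideal
  $\fm$.  Let $\kk[\![y, z]\!] \to \widehat\cO$ be a local
  homomorphism whose composite to $\widehat\cO_C$ is surjective, and
  let $\psi$ generate the kernel of that composite.  We claim that
  \begin{equation}
    \label{eq:local}
    \xi(\psi \, \widehat\cI_Z) = 0 .
  \end{equation}
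  Lemma~\ref{lem:Z}, applied to $X'|_U$, gives a flat deformation $Z'$
  of $Z$ over $B'$ such that $\cI_{X'} \to \cO_{Z'}$ vanishes on $U$.
  As $\cO_{Z'}$ has no sections with finite support, we have $Z'
  \subseteq X'$.

  The module $G = \widehat\cI_{Z'}/\widehat\cI_{X'}$ is flat over
  $B'$, and $\bar G$ is an extension of $\widehat\cO_C$ by a module of
  finite length.  So $G$ is finite over $R = B'[\![y, z]\!]$.  The
  element $\Delta \in R$ of Lemma~\ref{lem:div}(i) reduces to $\psi$
  up to a unit, and we may assume that $\bar\Delta = \psi$.  Moreover,
  $\Delta$ annihilates $G$ at every nonmaximal prime of $R$, so
  $\Delta G$ has finite length.

  Let $g \in \widehat\cI_{Z'}$.  Then $\fm^\nu \Delta g \subseteq
  \widehat\cI_{X'}$ for $\nu \gg 0$.  The image of $\Delta g$ in
  $\widehat\cO_{Y_B}$ is killed by $\fm^\nu$, so it is zero.  Its
  image in $\widehat\cO_{Y'}$ is therefore $\varepsilon u$ for some $u
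  \in \widehat\cO_Y$.  It follows that $\theta(h \psi \bar g) = hu$
  for all $h \in \fm^\nu$.  Thus $\theta(\psi \bar g) = u$ has no
  pole, which proves \eqref{eq:local}.

  Taking for $y, z$ affine coordinates on the plane $\Lambda_m$, we
  get $\xi(g_m) = 0$, since $g_m = f_m \varphi_{m-1}$.  If $C$ is
  smooth at $p$, we may instead take for $z$ a uniformizer of $C$ and
  for $y = \psi$ any element of $\widehat\cI_C$.  So $\xi(\cI_C \cI_Z)
  = 0$ at smooth points of $C$.  Since $\cI_C \cI_Z = \cI_Y$ away from
  $Z$, this proves (ii).

  \emph{Step 3: a global constraint.}  Let $g \in I_m$ be a form of
  degree $\nu$ with $\xi(g) \ne 0$.  The annihilator of $\xi(g)$
  defines a nonempty finite subscheme $D \subset C$, and $\cO_D$ is a
  subquotient of $F$.  We claim that
  \begin{equation}
    \label{eq:global}
    \operatorname{length} D \ge a_1 + s - \nu - 1 .
  \end{equation}
  As $\xi(g)$ is the polar part of $\theta(g) \in H^0(U, \cO_Y(\nu))$,
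  it maps to zero in $H^1(\cO_Y(\nu))$.  Put $\mathcal{L} = \cO_C(\nu
  - s)$.  The map $S_\nu \to H^0(\cO_Z(\nu))$ is surjective by
  Lemma~\ref{lem:flag}(iii), so $H^1(\mathcal{L})$ injects into
  $H^1(\cO_Y(\nu))$.  Hence $\xi(g)$ is a nonzero element of the
  kernel of
  \[
  \Hom\bigl(\cO_D, \mathcal{H}^1_T(\mathcal{L})\bigr) =
  \Ext^1_C(\cO_D, \mathcal{L}) \longrightarrow H^1(\mathcal{L}).
  \]
  Since $\omega_C = \cO_C(a_1 - 3)$, Serre duality shows that the
  restriction map from $H^0(\cO_C(a_1 - 3 + s - \nu))$ to $D$ is not
  surjective.  But $D$ imposes independent conditions on forms of any
  degree at least $\operatorname{length} D - 1$.  This proves
  \eqref{eq:global}.

  \emph{Step 4: conclusion.}  Some $\xi(g_i)$ is nonzero.  If $a_1 \ge
  2$, then $i < m$ by Step 2.  So $\deg g_i \le s+1$, and
  \eqref{eq:global} gives $\operatorname{length} D \ge a_1 - 2$.

  If $a_1 = 1$, then $C$ is a line and $\xi(\cI_C \cI_Z) = 0$.  In
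  particular, $Z$ is nonempty.  Let $j < m$ be the largest index with
  $\delta_j > 0$.  The generators $g_j, \dotsc, g_m$ lie in $\varphi_j
  I_C$, and $\varphi_j$ vanishes on $Z$, so $i < j$.  Then $\deg g_i
  \le s - \delta_j + 1$, and \eqref{eq:global} gives
  $\operatorname{length} D \ge \delta_j - 1$.  As $D$ is nonempty, (i)
  holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
  If $k < \gamma$, then Proposition~\ref{prop:poles}(i) shows that the
  closed immersion $\iota$ is also an open immersion.  Since $H_k$ is
  connected \cite{Har66}, it is an isomorphism.  The converse is
  Proposition~\ref{prop:notonto}.
\end{proof}

The same analysis shows how the first new components meet $Q_\gamma$.

\begin{corollary}
  \label{cor:pastgap}
  If $k \ge \gamma$, then $H_k$ does not satisfy $S_2$.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:Q}(ii), we may assume that $k = \gamma$.  Let
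  $\Sigma \subset Q_k$ be the closed set where $\iota$ is not an open
  immersion.  The pairs with $F$ supported away from $Y$ form an open
  subset of $Q_k \setminus \Sigma$ of dimension at least $\dim H_0 +
  nk$.  By Proposition~\ref{prop:notonto}, $H_k \setminus \Sigma$ is
  disconnected.  So it suffices to prove that $\dim \Sigma \le \dim
  H_0 + nk - 2$.

  For $(Y, F) \in \Sigma$, Proposition~\ref{prop:poles}(i) gives $F
  \cong \cO_D$ with $D \subset C$.  As $\cI_Y$ has $n-1$ generators,
  its quotients isomorphic to a fixed $\cO_D$ form a family of
  dimension at most $(n-2)k$.  The pairs $(Y, D)$ with $D \subset C$
  form a family of dimension $\dim H_0 + k$.  This is clear if $C$ is
  a line.  Otherwise $k \le a_1$, so each point of the
  $2k$-dimensional scheme $\hilb^k(\Lambda_m)$ imposes $k$ independent
  conditions on $f_m$.  Thus $\dim \Sigma \le \dim H_0 + nk - k$,
  which suffices if $k \ge 2$.

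  Let $k = 1$.  For general $Y$, the curve $C$ is smooth and $C \cap
  Z$ is finite.  So the pairs $(Y, D)$ allowed by
  Proposition~\ref{prop:poles}(ii) form a family of dimension at most
  $\dim H_0$, and $\dim \Sigma \le \dim H_0 + n - 2$.
\end{proof}

\section{Commuting Matrices and Two Points}
\label{sec:matrices}

We now prove that $Q_2$ is normal and Cohen--Macaulay.  For length two
quotients of a vector bundle on a surface, rational singularities were
established by Stark \cite{Stk21}, using commuting matrices.  Here we
must also impose the syzygies of Lemma~\ref{lem:flag}(i).  We first
treat a model in which the forms $f_j$ are replaced by scalars.

For $n \ge N \ge 1$, let $R$ be the polynomial ring on the entries of
\[
M_i = \begin{pmatrix} z_i + h_i & u_i \\ l_i & z_i \end{pmatrix}
\quad (1 \le i \le n), \qquad
v_j = \begin{pmatrix} p_j \\ q_j \end{pmatrix} \quad (1 \le j \le N).
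\]
Let $\fa \subset R[t] = R[t_2, \dotsc, t_N]$ be the ideal of the
equations
\begin{equation}
  \label{eq:model}
  M_i M_j = M_j M_i \quad (i, j \le n), \qquad
  M_i v_j = t_{i+1} \dotsm t_j \, M_j v_i \quad (i < j \le N),
\end{equation}
and put $E(n, N) = R[t]/\fa$.  Let $J \subset R$ be generated by the
squarefree monomials
\begin{gather*}
  u_i h_j,\ l_i h_j,\ l_i u_j,\ z_i p_j,\ z_i q_j \quad (i < j), \\
  u_i p_j q_k,\ l_i p_j q_k \quad (i < j < k), \qquad
  h_i p_j q_k \quad (i < j \text{ and } i < k).
\end{gather*}
Let $\Delta(n, N)$ be the simplicial complex with Stanley--Reisner
ideal $J$.  We shall see that $J$ generates an initial ideal of $\fa$.

\begin{lemma}
  \label{lem:complex}
  The complex $\Delta(n, N)$ is Cohen--Macaulay, with facets of size
  $2n+4$.  The complex $\Delta(N, N)$ has $N(N+1)(3N^2+3N-2)/8$
  facets.
\end{lemma}

\begin{proof}
  Joins of Cohen--Macaulay complexes are Cohen--Macaulay.  So is the
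  union of two Cohen--Macaulay complexes of equal dimension that meet
  in a Cohen--Macaulay complex of dimension one less.  In particular,
  this applies to the deletion and the star of a vertex.

  For an ordered list of letters and an interval of indices, let
  $\Gamma$ be the order complex of the product of these two chains.
  For example, the minimal nonfaces of $\Gamma(h,u,l; [1,n])$ are $u_i
  h_j$, $l_i h_j$, and $l_i u_j$ with $i < j$.  Such complexes are
  Cohen--Macaulay \cite[\S 5.1]{BH93}, and their facets are lattice
  paths.  We write a simplex as its set of vertices.

  If $N = 1$, then $\Delta(n, 1) = \{z_1, \dotsc, z_n, p_1, q_1\} *
  \Gamma(h,u,l; [1,n])$.  Let $N \ge 2$, and put
  \begin{align*}
    K_0 &= \Gamma(q,p,z; [2,N]) * \{z_{N+1}, \dotsc, z_n\}, \\
    K_1 &= \bigl( \Gamma(q,z; [2,N]) \cup \Gamma(p,z; [2,N]) \bigr) *
    \{z_{N+1}, \dotsc, z_n\}, \\
    K &= K_0 \cup (\{h_1\} * K_1).
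  \end{align*}
  The two halves of $K_1$ meet in the simplex $\{z_2, \dotsc, z_n\}$.
  So $K_1$ is Cohen--Macaulay with facets of size $n$, and $K$ is
  Cohen--Macaulay with facets of size $n+1$.

  The vertices $p_1$ and $q_1$ are cone points of $\Delta(n, N)$, and
  we omit them.  Delete $z_1, l_1, u_1, h_1$ in this order.  The links
  of these vertices, each taken just before its deletion, are
  \begin{align*}
    z_1 &\colon\ \{z_2, \dotsc, z_n\} * \Gamma(h,u,l; [1,n]), &
    l_1 &\colon\ \{u_1, l_2, \dotsc, l_n\} * K, \\
    u_1 &\colon\ \Gamma(u,l; [2,n]) * K, &
    h_1 &\colon\ \Gamma(h,u,l; [2,n]) * K_1 .
  \end{align*}
  Each is Cohen--Macaulay with facets of size $2n+1$.  What remains is
  a copy of $\Delta(n-1, N-1)$, whose facets have size $2n+2$ by
  induction.  This proves the first claim.

  If $n = N$, then $K_1$ has $2(N-1)$ facets and $K$ has $\binom{N}{2}
  + 2(N-1)$.  The four links together have
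  \[
  \binom{N+1}{2} + N \left( \binom{N}{2} + 2(N-1) \right) + 2(N-1)
  \binom{N}{2} = \frac{N(3N^2-1)}{2}
  \]
  facets.  The second claim follows by summing over $N$.
\end{proof}

Let $W = \End(\kk^2) \oplus \kk^2$.  Let $\cY \subset \Gr(2, W)$ be
the closure of the set of planes spanned by $(1, v)$ and $(M, Mv)$,
where $M$ is not scalar.  It is irreducible of dimension $4$.  Let
$\cU$ be the tautological bundle on $\cY$, and for $N \ge 2$ let $\cV
\subset W^N$ be the image of $\cU^{\oplus N}$, with its reduced
structure.  The points of $\cV$ satisfy \eqref{eq:model} with $n = N$
and all $t_j = 1$.

\begin{lemma}
  \label{lem:degree}
  The cone $\cV$ has dimension $2N+4$ and degree
  $N(N+1)(3N^2+3N-2)/8$.
\end{lemma}

\begin{proof}
  Consider a plane with basis $(M, v), (M', v')$.  The matrices
  commute exactly when the plane meets the $3$-dimensional subspace
  $\kk \cdot 1 \oplus \kk^2$ nontrivially.  Such planes form a
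  Schubert variety of class $\sigma_2$.  The condition $M v' = M' v$
  cuts it by two Pl\"ucker hyperplanes.  Where the plane contains a
  pair with $M$ invertible, this condition solves for $v'$, so the
  intersection is reduced there and agrees with $\cY$.

  Any other plane in the intersection is $0 \oplus \kk^2$, or has a
  basis $(M, v), (0, v')$ with $M$ of rank one and $Mv' = 0$.  These
  planes form a family of dimension $3$.  Therefore
  \[
  [\cY] = \sigma_2 \sigma_1^2 = \sigma_4 + 2 \sigma_{3,1} +
  \sigma_{2,2},
  \]
  and each of these three classes is self-dual in $\Gr(2, 6)$.

  The map $\cU^{\oplus N} \to \cV$ is birational, so $\dim \cV = 2N+4$
  and $\deg \cV = \int_{\cY} c(\cU)^{-N}$.  By Pieri's rule,
  $c(\cU)^{-N} = \sum_\lambda s_\lambda(1^N) \sigma_\lambda$, where
  $s_\lambda$ is a Schur polynomial.  Hence
  \[
  \deg \cV = (s_4 + 2 s_{3,1} + s_{2,2})(1^N) = \binom{N+3}{4} + 6
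  \binom{N+2}{4} + \frac{N^2(N^2-1)}{12},
  \]
  which simplifies to the stated number.
\end{proof}

\begin{proposition}
  \label{prop:model}
  For $n \ge N \ge 2$, the ring $E(n, N)$ is a normal Cohen--Macaulay
  domain of dimension $2n + N + 3$.  In characteristic $0$ it has
  rational singularities.
\end{proposition}

\begin{proof}
  Until the last step, let $n = N$ and write $E = E(N, N)$.

  \emph{Step 1: the initial ideal.}  Give $p_j$ and $q_j$ weight $j$,
  and give all other variables weight $1$.  Then $\fa$ is homogeneous.
  Order monomials by weight, then by the weight of their factor in
  $R$, and then lexicographically, with
  \[
  z_\bullet > h_n > \dotsb > h_1 > u_n > \dotsb > u_1 > l_\bullet >
  p_1 > \dotsb > p_N > q_\bullet > t_\bullet .
  \]
  If a homogeneous polynomial is nonzero modulo $\langle t_2, \dotsc,
  t_N \rangle$, then its initial term is that of its reduction, and it
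  is unchanged on setting all $t_j = 1$.

  The commutators give the $2 \times 2$ minors of the matrix with rows
  $h, u, l$.  Their initial terms are $u_i h_j$, $l_i h_j$, and $l_i
  u_j$ for $i < j$.  Modulo $\langle t_2, \dotsc, t_N \rangle$, the
  remaining equations are
  \[
  \alpha_{ij} = (z_i + h_i) p_j + u_i q_j, \qquad
  \beta_{ij} = l_i p_j + z_i q_j \qquad (i < j),
  \]
  with initial terms $z_i p_j$ and $z_i q_j$.  For $j, k > i$ we have
  \begin{align*}
    p_j \alpha_{ik} - p_k \alpha_{ij} &= u_i (p_j q_k - p_k q_j), \\
    q_k \beta_{ij} - q_j \beta_{ik} &= l_i (p_j q_k - p_k q_j), \\
    q_k \alpha_{ij} - p_j \beta_{ik} &= h_i p_j q_k + u_i q_j q_k -
    l_i p_j p_k .
  \end{align*}
  Hence $J$ is contained both in $\ini(\fa)$ and in $\ini(I_{\cV})$.
  By Lemmas~\ref{lem:complex} and~\ref{lem:degree}, $R/J$ is unmixed
  with the same dimension and degree as $\cV$.  So $\ini(I_{\cV}) =
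  J$.

  The monomials of $R$ outside $J$ span $E$ over $\kk[t]$.  The
  substitution $v_j \mapsto t_2 \dotsm t_j v_j$ defines a map $E \to
  \kk[\cV][t_2^{\pm 1}, \dotsc, t_N^{\pm 1}]$, and it sends these
  monomials to a basis over the Laurent ring.  They are therefore a
  $\kk[t]$-basis of $E$, and the map is injective.  It follows that
  $\ini(\fa) = J R[t]$ and that $E$ is a Cohen--Macaulay domain.
  Moreover, the map becomes an isomorphism after inverting the $t_j$,
  and \eqref{eq:model} with all $t_j = 1$ defines $\cV$ as a scheme.

  \emph{Step 2: normality.}  Consider a point of $\cV$ at which $M_N$
  is not nilpotent.  If $M_N$ is invertible, then the equations solve
  for $v_1, \dotsc, v_{N-1}$.  What remains is that a generic $3
  \times N$ matrix has rank at most $1$.  Otherwise $M_N$ has distinct
  eigenvalues.  After conjugating it to diagonal form, all $M_i$ are
  diagonal, and the equations say that two generic $2 \times N$
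  matrices have rank at most $1$.  In both cases $\cV$ has the
  singularity of a normal toric variety.

  The nonnormal locus of $\cV$ is stable under $\GL_N$, so at its
  points all $M_i$ are nilpotent.  As they commute, we have $M_i = c_i
  M$ for scalars $c_i$ and a nonzero nilpotent matrix $M$.  If $c =
  (c_i) \ne 0$, then the tuple $(M_i)$ depends on $N+1$ parameters.
  The equations $c_i M v_j = c_j M v_i$ leave $N+1$ parameters for
  $(v_j)$.  If $c = 0$, then there are $2N$ parameters in all.  So the
  nonnormal locus has codimension at least $2$, and the
  Cohen--Macaulay variety $\cV$ is normal.

  The ring $E/\langle t_2 \dotsm t_N \rangle$ is reduced, because its
  initial ideal $J R[t] + \langle t_2 \dotsm t_N \rangle$ is
  squarefree.  So $E$ is also regular at the height one primes
  containing some $t_j$.  By Serre's criterion, $E$ is normal.

  \emph{Step 3: rational singularities.}  The equations are defined
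  over $\mathbb{Z}$.  By Smith's theorem that $F$-rational type
  implies rational singularities \cite{Smi97}, it is enough to show
  that $E$ is $F$-rational when $\kk$ has odd characteristic.  We use
  an argument of Fedder--Watanabe \cite{FW89}.

  Let $g = \tr(M_N) \, t_2 \dotsm t_N$.  Its initial monomial $z_N t_2
  \dotsm t_N$ is coprime to the generators of $J$.  So the initial
  ideal of $\fa + \langle g \rangle$ is squarefree and
  Cohen--Macaulay.  By \cite[\S 2]{CH97}, $E/\langle g \rangle$ is
  Cohen--Macaulay and $F$-injective, so its parameter ideals are
  Frobenius closed.  By Step 2, $E[g^{-1}]$ has normal toric
  singularities and is thus $F$-rational.  By \cite{Vel95}, it follows
  that some power $g^\nu$ is a test element for parameter ideals.

  Extend $g$ to a homogeneous system of parameters $g, \rho_1, \rho_2,
  \dotsc$, and let $x$ lie in the tight closure of the ideal it
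  generates.  For large powers $\pi$ of the characteristic, we have
  $g^\nu x^\pi \in \langle g^\pi, \rho_1^\pi, \rho_2^\pi, \dotsc
  \rangle$.  As $E$ is Cohen--Macaulay, this gives $x^\pi \in \langle
  g, \rho_1^\pi, \rho_2^\pi, \dotsc \rangle$.  Hence $x \in \langle g,
  \rho_1, \rho_2, \dotsc \rangle$.  This parameter ideal is tightly
  closed, so the graded ring $E$ is $F$-rational.

  \emph{Step 4: the case $n > N$.}  Grade $E(n, n)$ by giving $t_j$
  degree $1$ and $v_j$ degree $j - N$ for $j > N$, and all other
  variables degree $0$.  The part of degree $0$ is $E(n, N)$.  So
  $E(n, N)$ is a direct summand of a normal domain and is itself a
  normal domain.  In characteristic $0$ it has rational singularities
  by Boutot's theorem on direct summands \cite{Bou87}.  The standard
  monomials of degree $0$ form a basis of $E(n, N)$, so its initial
  ideal is again generated by the corresponding $J$.
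  Lemma~\ref{lem:complex} shows that it is Cohen--Macaulay of
  dimension $(2n+4) + (N-1)$.
\end{proof}

We can now pass from the model to the residual Quot scheme.

\begin{theorem}
  \label{thm:Q2}
  For $k \le 2$, the scheme $Q_k$ is normal and Cohen--Macaulay.  In
  characteristic $0$ it has rational singularities.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:Q}(ii), we may assume that $k = 2$.  By
  Proposition~\ref{prop:atlas}, it suffices to treat the pullback of
  $Q_2$ to $P^\circ$.  Choosing $x_n$ generally, we may also assume
  that $F$ is supported in the chart $x_n = 1$.

  Let $\widetilde E$ be the coordinate ring of the scheme of tuples
  $(f, M_0, \dotsc, M_{n-1}, v_0, \dotsc, v_m)$, where $f \in P$, the
  $M_i$ are commuting $2 \times 2$ matrices, the $v_j$ lie in $\kk^2$,
  and
  \[
  M_i v_j = (f_{i+1} \dotsm f_j y_j)(M_0, \dotsc, M_{n-1}, 1) \, v_i
  \qquad (0 \le i < j \le m).
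  \]
  By Lemma~\ref{lem:flag}(i), the bundle of bases of $F$ over the part
  of $Q_2$ in question is an open subscheme of $\Spec \widetilde E$.
  Here $v_j$ is the image of $g_j$.  Considering two distinct points
  outside $Y$ shows that $\dim \widetilde E \ge \dim P + 2n + 4$.

  The ring $\widetilde E$ is positively graded, as follows.  Fix $\nu
  > \max_j \delta_j$.  The entries of the $M_i$ have degree $1$.  The
  coefficient in $f_j$ of a monomial of degree $i$ in $x_j, \dotsc,
  x_{n-1}$ has degree $\nu - i$.  The entries of $v_j$ have degree
  $j\nu + \deg y_j$.

  Let $t_j$ be the constant term of $f_j$ for $j < m$, and let $t_m$
  be the coefficient of $x_m$ in $f_m$, both after setting $x_n = 1$.
  Setting the other $\dim P - m$ coefficients to zero gives the ring
  $E(n, m+1)$, with indices shifted by one.  This ring has dimension
  $2n + m + 4$.  By Krull's theorem, the dimension drops by exactly
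  one each time a coefficient is set to zero.

  It remains to undo these steps one at a time.  Let $R'$ be a
  positively graded $\kk$-algebra and let $x \in R'$ be homogeneous of
  positive degree.  Suppose that $R'/\langle x \rangle$ is a domain of
  dimension $\dim R' - 1$.  Choose a minimal prime $\mathfrak{p}$ with
  $\dim R'/\mathfrak{p} = \dim R'$.  Comparing dimensions gives
  $\mathfrak{p} \subseteq \langle x \rangle$ and $x \notin
  \mathfrak{p}$.  So $\mathfrak{p} = x \mathfrak{p}$, whence
  $\mathfrak{p} = 0$ and $R'$ is a domain.  Normality and the
  Cohen--Macaulay property pass from a Cartier divisor to a
  neighbourhood of it, and so do rational singularities \cite{Elk78}.
  By the grading, they then hold on all of $\Spec R'$.
  Proposition~\ref{prop:model} now gives the claimed properties for
  $\widetilde E$.
\end{proof}

\section{The Ubiquity of Cohen--Macaulay Hilbert Schemes}
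\label{sec:main}

It remains to show that three or four added points destroy the
condition $S_2$.  We find the offending singularities on the Quot
schemes of two monomial ideals in $\kk[x_0, \dotsc, x_{n-1}]$:
\[
I' = \langle x_0, \dotsc, x_e \rangle, \qquad
I'' = \langle x_0, \dotsc, x_{e-1}, \, x_{n-1} x_e, \dotsc, x_{n-1} x_m
\rangle .
\]
The second is used only when $w \ge 1$.  Let $V_{i,j}$ be the variety
of $i \times j$ matrices of rank at most $1$.

\begin{lemma}
  \label{lem:models}
  Let $k \ge 1$.
  \begin{enumerate}
  \item The singularity of $\quot^k(I')$ or $\quot^k(I'')$ at any
    quotient supported at the origin occurs on $Q_k$.
  \item Put $N = w+2$.  The open subscheme of $\quot^k(I'')$ where the
    image of $x_0$ generates the quotient is the open subscheme of
    $\hilb^k(V_{2,N} \times \Aff^{n-1-N})$ consisting of the
    subschemes that embed in $\Aff^n$ under the map described below.
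  \end{enumerate}
\end{lemma}

\begin{proof} $\;$
  \begin{enumerate}
  \item For $I'$, take $f_e = x_e x_n^{\delta_e - 1}$.  For $I''$,
    take $f_e = x_{n-1} x_n^{\delta_e - 1}$ and $f_m = x_m
    x_n^{\delta_m - 1}$.  Let the other $f_j$ be powers of $x_n$.
    Near $(f, 0) \in P^\circ \times \Aff^n$, those other forms are
    units.  Replace the coordinate $x_e$ by the universal $f_e$ in the
    first case, and replace $x_{n-1}, x_m$ by the universal $f_e, f_m$
    in the second.  In these \'etale coordinates over $P^\circ$, the
    universal ideal is $I'$ or $I''$.  Now apply
    Proposition~\ref{prop:atlas}.

  \item Such a quotient is $\cO_D$, for a subscheme $D \subset
    \Aff^n$, with $x_0 \mapsto 1$.  It is determined by $D$ and the
    images $v_1, \dotsc, v_m \in \cO_D$ of the other generators.  The
    syzygies reduce to
    \[
    x_j = x_0 v_j \quad (1 \le j < e), \qquad
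    \operatorname{rank} \begin{pmatrix} x_0 & x_e & \cdots & x_m \\
      x_{n-1} & v_e & \cdots & v_m \end{pmatrix} \le 1 .
    \]
    These equations define $V_{2,N} \times \Aff^{n-1-N}$ inside
    $\Aff^n \times \Aff^m$, and the map to $\Aff^n$ is the projection.
    \qedhere
  \end{enumerate}
\end{proof}

We use Hartshorne's theorem in the following form.  Let $G$ be an
irreducible closed subset of a scheme, and suppose that $G$ contains a
nonempty open subset $\Omega$ of that scheme.  Then $G$ is a
component, and the other components meet it only in $G \setminus
\Omega$.  Suppose that a point of $G$ also lies on another component,
of dimension $kn$.  If $S_2$ holds at that point, then
\[
\dim G = kn \quad \text{and} \quad
\operatorname{codim}(G \setminus \Omega, G) = 1 .
\tag{$\star$} \label{star}
\]

\begin{proposition}
  \label{prop:Q3}
  If $w \ge 2$, then $Q_3$ does not satisfy $S_2$.
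\end{proposition}

\begin{proof}
  Put $N = w + 2 \ge 4$ and $\nu = n-1-N$.  We work in
  $\hilb^3(V_{2,N} \times \Aff^\nu)$.  Let $G$ be the set of
  subschemes isomorphic to $\Spec \kk[y,z]/\langle y, z \rangle^2$ and
  supported on $\{0\} \times \Aff^\nu$.  Then $G \cong \Aff^\nu \times
  \Gr(2, 2N+\nu)$ is closed and irreducible, of dimension $3n + N -
  7$.

  For a subscheme $D$, the columns of the $2 \times N$ matrix give $N$
  vectors in $\cO_D^2$.  Let $\Omega$ be the open set where their
  $\kk$-span has dimension at least $4$.  We claim that $\Omega
  \subseteq G$.  It suffices to show that every connected component
  $D'$ of a subscheme $D \notin G$ contributes at most its length to
  this dimension.

  If some entry of the matrix is a unit on $D'$, then all columns are
  multiples of one column, and the bound holds.  Otherwise $\cO_{D'} =
  \kk[y]/\langle y^i \rangle$ with $i \le 3$, and the columns lie in
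  $(y \cO_{D'})^2$.  This space has dimension at most $i$ if $i \le
  2$.  If $i = 3$, then the columns cannot span it, because the
  determinant of $(y, 0)$ and $(0, y)$ is nonzero.  This proves the
  claim.

  On $G$, the columns are $N$ arbitrary vectors in a $4$-dimensional
  space.  So $\Omega$ is nonempty, and $G \setminus \Omega$ has
  codimension $N - 3$ in $G$.  Now take the point of $G$ at the origin
  that lies in the coordinate plane of $x_e$ and $x_{e+1}$.  This
  plane lies in $V_{2,N}$ and embeds in $\Aff^n$.  So the point
  belongs to the open set of Lemma~\ref{lem:models}(ii), and it lies
  on the $3n$-dimensional component of reduced subschemes.  Condition
  \eqref{star} would require both $N = 7$ and $N = 4$.  Hence $S_2$
  fails at this point, and Lemma~\ref{lem:models}(i) applies.
\end{proof}

For four points we use the Schur--Jacobson theorem \cite{Jac44}.  A
commutative subalgebra of $\End(\kk^4)$ has dimension at most $5$, and
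equality holds only for the algebras $\kk \cdot 1 \oplus
\Hom(\kk^4/L, L)$ with $\dim L = 2$.  These algebras are the classical
source of extra components in varieties of commuting matrices; see
\cite{JS22}, and compare the examples of multiplicity four in
\cite{CN12}.

\begin{proposition}
  \label{prop:Q4}
  If $n \ge 4$ and $\hq \ne t+1$, then $Q_4$ does not satisfy $S_2$.
\end{proposition}

\begin{proof}
  Call a sheaf $F$ of length $4$ \emph{\bfseries square} if it is
  supported at one point $p$, with $\fm_p^2 F = 0$ and $\dim \fm_p F =
  2$.  Let $\Omega$ be the open locus where the functions act on $F$
  through an algebra of dimension at least $5$.  By the
  Schur--Jacobson theorem, $F$ lies in $\Omega$ exactly when it is
  square and the coordinates at $p$ span $\Hom(F/L, L)$, where $L =
  \fm_p F$.  A square quotient of $\cI_Y$ is not cyclic, so it has $p
  \in Y$.

  Suppose first that $d \ge 2$.  We work in the open subset of
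  $\quot^4(I')$ where $F$ is locally generated by two elements.  The
  square quotients form a closed subset $G \supseteq \Omega$.  After
  choosing a basis of $F$, a point of $G$ is given by:
  \begin{itemize}
  \item the point $p \in V(I')$ and the plane $L \subset \kk^4$, with
    $d + 4$ parameters;
  \item the images $v_0, \dotsc, v_e$ of the generators, which span
    $F/L$, with $4(e+1)$ parameters;
  \item the action of $x_0, \dotsc, x_e$, with $6$ parameters, since
    the relations $x_i v_j = x_j v_i$ make it an arbitrary symmetric
    bilinear map $F/L \times F/L \to L$;
  \item the action of the other $d$ coordinates, which are arbitrary
    in $\Hom(F/L, L)$, with $4d$ parameters.
  \end{itemize}
  Subtracting $16$ for the basis, we see that $G$ is irreducible of
  dimension $4n + d - 6$.  The operators $x_0, \dotsc, x_e$ span a
  space of dimension at most $2$, with equality in general.  As $d \ge
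  2$, the set $\Omega$ is nonempty.

  Let $F = (\kk[x_{n-1}]/\langle x_{n-1}^2 \rangle)^2$, where $x_0$
  and $x_1$ map to the two generators and the other generators of $I'$
  map to zero.  This point of $G$ is a limit of quotients supported at
  four distinct points of the $x_{n-1}$-axis.  So it lies on a second
  component, of dimension $4n$.  Condition \eqref{star} would force $d
  = 6$.  But then $G \setminus \Omega$ lies in the locus where six
  arbitrary vectors fail to span $\kk^4$, which has codimension $3$.
  So $S_2$ fails, and Lemma~\ref{lem:models}(i) applies.

  Now suppose that $d = 1$, so that $Y$ is a plane curve of degree
  $a_1 \ge 2$.  Consider $(Y, F) \in \Omega \subset Q_4$.  If $Y$ were
  smooth at $p$, the description above would show that the coordinates
  span a space of dimension at most $3$.  So locally $\cI_Y = \langle
  x_0, \dotsc, x_{n-3}, f_m \rangle$ with $f_m \in \fm_p^2$.  The
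  relations on the images of the generators are $x_i v_j = x_j v_i$
  and $x_i v_m = 0$, for $i, j \le n-3$.

  If $v_m \notin L$, then these relations force $x_0, \dotsc, x_{n-3}$
  to span a space of dimension at most $1$, which is too small.  So
  $v_m \in L$.  The pairs $(Y, p)$ with $p$ singular on $Y$ form a
  family of dimension $\dim H_0 - 1$.  Counting as before, and using
  $n - 2 \ge 2$, we find that $\Omega$ is nonempty of dimension
  \[
  (\dim H_0 - 1) + 4 + 4(n-2) + 2 + 6 + 8 - 16 = \dim H_0 + 4n - 5 .
  \]

  To finish, we show that the connected component of $Q_4$ containing
  $\Omega$ is not equidimensional.  The parameter space just described
  is irreducible.  It contains the quotients in which $x_0, \dotsc,
  x_{n-3}$ act by zero and $F = (\kk[z]/\langle z^2 \rangle)^2$ is
  generated by $v_0$ and $v_1$, with all other $v_j = 0$.  Here we
  take $z$ to be a coordinate on a line through $p$ that is contained
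  in $Y$.  Such a quotient is a limit of quotients supported at four
  distinct points of that line.  Since $Y$ is a complete intersection,
  $\PP(\cI_Y)$ is the blow-up of $\PP^n$ along $Y$, so these points
  can be moved off $Y$.  Thus the closure of $\Omega$ meets a
  component of dimension $\dim H_0 + 4n$, and $S_2$ fails.
\end{proof}

We now have all the ingredients of the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The case $\hq = 0$ was treated in Section~\ref{sec:flags}, so let
  $\hq \ne 0$.  If (i) holds, then $\hilb^{\hp}(\PP^n) \cong Q_{a_0}$
  by Theorem~\ref{thm:gap}.  Theorem~\ref{thm:Q2} then gives (ii),
  (iii), and rational singularities in characteristic $0$.  Each of
  these properties implies (iv).

  Suppose that (i) fails.  If $a_0 \ge \gamma$, then (iv) fails by
  Corollary~\ref{cor:pastgap}.  Otherwise $3 \le a_0 < \gamma$, and
  again $\hilb^{\hp}(\PP^n) \cong Q_{a_0}$.  The pair is not
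  exceptional.  So if $a_0 = 3$, then Proposition~\ref{prop:Q3}
  applies, and if $a_0 \ge 4$, then Proposition~\ref{prop:Q4} and
  Lemma~\ref{lem:Q}(ii) apply.  In both cases (iv) fails.
\end{proof}

\begin{example}
  Let $n \ge 6$.  The partition $(4,3,2,0,0)$ gives a normal
  Cohen--Macaulay Hilbert scheme, whereas $(4,3,2,0,0,0)$ gives one
  that fails $S_2$.  The partition $(2,2,2,1)$ has gap $2$.  So
  $(2,2,2,1,0)$ gives a normal Cohen--Macaulay Hilbert scheme, in
  agreement with \cite[Theorem~A]{Ram23}, and $(2,2,2,1,0,0)$ does
  not.
\end{example}

For stronger properties, the exceptional pairs cause no difficulty.

\begin{corollary}
  \label{cor:lci}
  Let $\hilb^{\hp}(\PP^n)$ be any nonempty Hilbert scheme.
  \begin{enumerate}
  \item If $2 \le \deg \hp \le n-2$, then it is Gorenstein if and only
    if it is smooth.
  \item If $\kk$ has characteristic $0$, then it is a local complete
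    intersection if and only if it is smooth.
  \end{enumerate}
\end{corollary}

\begin{proof}
  We may assume that $n \ge 3$, that $\deg \hp \le n-2$, and that the
  Hilbert scheme is Cohen--Macaulay.  For $i, j \ge 2$, the variety
  $V_{i,j}$ is Gorenstein only if $i = j$ \cite[\S 7.3]{BH93}, and it
  is a complete intersection only if $i = j = 2$.

  Let $\hq \ne 0$.  By Corollary~\ref{cor:pastgap} and
  Theorem~\ref{thm:gap}, the Hilbert scheme is $Q_{a_0}$.  If $a_0 =
  0$, it is smooth.  If $a_0 = 1$ and $w = 0$, it is the blow-up of
  $H_0 \times \PP^n$ along the smooth universal family, so it is
  smooth.  If $a_0 = 1$ and $w \ge 1$, then by Lemma~\ref{lem:models}
  it has the singularity of $V_{2,w+2}$, which is not Gorenstein.

  If $a_0 \ge 2$, consider the chart of $\quot^2(I')$ on which $v_0$
  and $v_1$ form a basis.  For $2 \le j \le e$, write $v_j = \lambda_j
  v_0 + \mu_j v_1$.  The relations involving $v_j$ reduce to $M_j =
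  \lambda_j M_0 + \mu_j M_1$.  The relation $M_0 v_1 = M_1 v_0$
  determines the scalar parts of $M_0$ and $M_1$.  What remains is
  that $d+2$ matrices commute.  So the chart is the product of
  $V_{3,d+2}$ and an affine space.  This is never a local complete
  intersection, and it is not Gorenstein if $d \ge 2$.
  Lemmas~\ref{lem:models}(i) and~\ref{lem:Q}(ii) transfer this
  singularity to $Q_{a_0}$.

  Finally, let $\hq = 0$ in (ii).  If $a_0 \le 3$, the Hilbert scheme
  is smooth.  Otherwise it has the singularity of $\hilb^4(\PP^3)$ at
  the square of a maximal ideal.  This is the cone over $\Gr(2,6)$
  \cite{Kat94}, which has codimension $6$ and needs $15$ equations.
\end{proof}

We conclude by counting vertices in the trees.

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
  A polynomial $\hp$ of degree $d$ corresponds to the word
  \[
  A^{a_0} \Phi A^{a_1} \Phi \dotsm \Phi A^{a_d - 1},
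  \]
  whose length is its height.  For $h \ge 8$, we count the words of
  length $h$ with $a_0 < \min\{3, \gamma\}$.  Those with $a_0 = 0$
  begin with $\Phi$, and there are $2^{h-1}$ of them.  For $a_0 = k
  \in \{1, 2\}$, we have $k < \gamma$ in exactly three disjoint cases.
  \begin{enumerate}
  \item We have $a_1 = 0$.  These words begin with $A^k \Phi \Phi$, so
    there are $2^{h-k-2}$ of them.
  \item We have $a_1 \ge k+3$.  These words begin with $A^k \Phi
    A^{k+3}$, so there are $2^{h-2k-4}$ of them.
  \item We have $a_1 = 1$, and the smallest part greater than $1$
    occurs at least $k+2$ times.  Deleting $k+1$ copies of that part
    gives a bijection with the words of length $h-k-1$ that begin with
    $A^k \Phi A \Phi$.  So there are $2^{h-2k-4}$ of them.
  \end{enumerate}
  The proportion of words with $a_0 < \min\{3, \gamma\}$ is therefore
  \[
  \frac{1}{2} + \left( \frac{1}{8} + \frac{1}{32} \right) + \left(
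  \frac{1}{16} + \frac{1}{128} \right) = \frac{93}{128}.
  \]
  If $c \ge 2$, then Theorem~\ref{thm:main} applies to all of these
  words and gives the lower bound.  If $c = 1$, then either $n \le 2$
  and the Hilbert scheme is smooth, or we first delete the parts equal
  to $n-1$.  This preserves $a_0$ and does not decrease $\gamma$, so
  the lower bound still holds.

  Now suppose that $\hp$ has at least four distinct positive parts.
  Then deleting the largest parts changes neither $a_0$ nor $\gamma$,
  and it leaves the width at least $2$.  So for every $c$,
  Theorem~\ref{thm:main} shows that $S_2$ holds exactly when $a_0 <
  \min\{3, \gamma\}$.  Only $O(h^6)$ polynomials of height $h$ have at
  most three distinct positive parts.  Hence the probability of $S_2$
  is $93/128 + O(h^6 2^{-h})$.
\end{proof}

\end{document}
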